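\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\def\mc{\mathcal}
\newcommand{\Rips}[1]{\Gamma_{#1}^\blacktriangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Rips complex as a retract of a simplex]{The Rips complex of a relatively hyperbolic group is an equivariant retract of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Pedroza and Przytycki proved that the Rips complex on the elements and peripheral cosets of a finitely generated relatively hyperbolic group is, at all large scales, a cocompact classifying space for the family of parabolic and finite subgroups. We give a short proof directly from the definition of relative hyperbolicity, by showing that this complex is an equivariant retract of the full simplex on its vertices.
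\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a group with a finite generating set $S$, and $G$ is hyperbolic relative to finitely many subgroups $P_\lambda$, $\lambda\in\Lambda$ (Section~\ref{sec:Rips} recalls what this means). Write $\mc F$ for the family of subgroups that are finite or conjugate into some $P_\lambda$. A $G$-complex is a \emph{model for $E_{\mc F}G$} if its point stabilisers lie in $\mc F$ and each member of $\mc F$ has a nonempty contractible fixed-point set. Our complexes are simplicial, and their fixed-point sets are subcomplexes of the barycentric subdivision.

Put $V=G$ and $W=\bigsqcup_\lambda G/P_\lambda$. Each element of the disjoint union $V\cup W$ determines a subset of $G$, either a singleton or a coset. For $a,b\in V\cup W$, let $|a,b|$ be the least distance between these subsets in the word metric of $S$. The \emph{$n$-Rips complex} $\Rips{n}$ has as simplices the nonempty finite sets $\sigma\subset V\cup W$ whose \emph{diameter} $\max_{a,b\in\sigma}|a,b|$ is at most $n$. We give a new proof of the following theorem of Mart\'inez-Pedroza and Przytycki.

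\begin{theorem}[{\cite[Theorem 1.1]{MPP}}]\label{thm:main}
There is $N$ such that for every $n\geq N$ the complex $\Rips{n}$ is a cocompact model for $E_{\mc F}G$.
\end{theorem}

The earlier proofs, of special cases and of the full statement, are as follows.
\begin{itemize}
\item For hyperbolic groups and $\Lambda=\emptyset$, contractibility is due to Rips, see \cite[Proposition III.$\Gamma$.3.23]{BH}. The fixed-point sets were treated by Meintrup and Schick \cite{MS}.
\item For torsion-free relatively hyperbolic groups, other cocompact models come from the work of Dahmani \cite{Da} and of Mineyev and Yaman \cite{MY}.
\item The proof in \cite{MPP}, the only one we know in general, finds fixed points using quasi-centres. It then exhausts the complex by convex hulls, shows that these are dismantlable, and applies a theorem on fixed-point sets for dismantlable graphs \cite{BM, HOP}. The geometric steps rest on a thin triangle theorem \cite[Theorem 3.4]{MPP}. This is the hardest part of that article, and it builds on results of Osin \cite{Os06, Os07}, Hruska \cite{Hr}, and Dru\c{t}u and Sapir \cite{DS}.
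\end{itemize}

We start instead from the full simplex $\Rips{\infty}=\bigcup_n\Rips{n}$, whose fixed-point sets are convex, and retract it equivariantly onto $\Rips{n}$ by lowering the scale one unit at a time. To pass from scale $d$ to scale $d-1$, we need the following for each pair with $|a,b|=d$: some vertex $z$ satisfies $|z,c|<d$ whenever $|a,c|,|b,c|\leq d$. In a tree the midpoint would give $|z,c|\leq d/2$, so there is room for any error sublinear in $d$. This is the source of the simplification. Dismantling at a fixed scale calls for uniform control of arbitrarily large triangles, whereas we can do with a logarithmic error, which follows quickly from the definition. No result on relatively hyperbolic groups or on dismantlability is used.

For metric spaces, the above condition on $z$ is the Strong Link Criterion of Zaremsky \cite[Section 3]{Za}, who compared Rips complexes at different scales using discrete Morse theory. Varisco and Zaremsky \cite{VZ} made this method equivariant, and obtained cocompact models for $\underline{E}G$ for asymptotically CAT(0) groups. The strategy of lowering the scale by an equivariant choice of centres is theirs. Since $|\cdot,\cdot|$ is not a metric and can have infinite balls, we do not quote their results, and we replace Morse theory with an explicit retraction. Our main contribution is Lemma~\ref{lem:centre}, which verifies the criterion on $V\cup W$ for arbitrary peripheral subgroups.

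The extension to infinitely generated groups \cite[Corollary 1.2]{MPP} is deduced there from the statement of Theorem~\ref{thm:main}, and that deduction is unchanged. We do not reprove the thin triangle theorem or the dismantlability results of \cite{MPP}.

\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:Rips} derives Theorem~\ref{thm:main} from a triangle estimate (Proposition~\ref{prop:triangle}) and from the existence of the retraction (Theorem~\ref{thm:retract}). The retraction is built from the estimate in Section~\ref{sec:retraction}. The estimate is proved in Section~\ref{sec:triangle}, which uses only the definitions.

\section{Rips complex}\label{sec:Rips}

\subsection{Cocompactness and stabilisers}

Let $\Gamma$ be the simplicial Cayley graph of $(G,S)$. Joining each $w\in W$ by an edge to every element of the coset $w$ gives the \emph{coned-off Cayley graph} $\hat\Gamma$, with vertex set $V\cup W$. It has finitely many $G$-orbits of edges, and each edge has an endpoint in $V$. All paths are edge-paths, and a \emph{circuit} is an embedded cycle.

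As in \cite{MPP}, we use Bowditch's definition \cite{Bo}. Thus relative hyperbolicity means that $\hat\Gamma$ has the following two properties.
\begin{itemize}
\item It is \emph{fine}: each edge lies on only finitely many circuits of any given length.
\item It is \emph{hyperbolic}: for some integer $\delta\geq 1$, each vertex on a side of a geodesic triangle can be joined to one of the other two sides by a path of length at most $\delta$.
\end{itemize}

The function $|\cdot,\cdot|$ is symmetric, $G$-invariant and integer-valued. It is measured in $\Gamma$, not in $\hat\Gamma$. The triangle inequality
\[ |a,b|\leq |a,v|+|v,b| \]
holds for all $a,b\in V\cup W$ provided that $v\in V$, and we use it only in that case. Also, since $S$ and $\Lambda$ are finite, for $v\in V$ each ball
\[ B(v,m)=\{c\in V\cup W : |v,c|\leq m\} \]
is finite. Relative hyperbolicity enters only through the next statement, proved in Section~\ref{sec:triangle}.

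\begin{proposition}[Triangle estimate]\label{prop:triangle}
There is a function $r\colon\mathbb N\to\mathbb N$ with $r(d)/d\to 0$ as $d\to\infty$ and with the following property. Suppose that $a,b,c\in V\cup W$ satisfy $|a,c|,|b,c|\leq d$, and that $v\in V$ lies on a geodesic of $\hat\Gamma$ from $a$ to $b$. Then for some $x\in\{a,b\}$ we have
\[ |x,v|+|v,c|\leq |x,c|+r(d). \]
\end{proposition}

\begin{definition}
For $U\subset V\cup W$, let
\[ L_d(U)=\{c\in V\cup W : |u,c|\leq d \text{ for all } u\in U\}. \]
\end{definition}

\begin{lemma}\label{lem:finite}
If $U$ has at least two elements, then $L_d(U)\subset B(v,d+r(d))$ for some $v\in V$. In particular, $L_d(U)$ is finite.
\end{lemma}

\begin{proof}
A geodesic of $\hat\Gamma$ between distinct $a,b\in U$ contains some $v\in V$. Apply Proposition~\ref{prop:triangle} to each $c\in L_d(U)$.
\end{proof}

\begin{corollary}\label{cor:action}
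For every $n$, the action of $G$ on $\Rips{n}$ is cocompact and has point stabilisers in $\mc F$.
\end{corollary}

\begin{proof}
The vertices form finitely many orbits, and their stabilisers are trivial or conjugate to some $P_\lambda$. Let $\sigma$ be a simplex with at least two vertices, and let $m=n+r(n)$. By Lemma~\ref{lem:finite}, we have $\sigma\subset L_n(\sigma)\subset B(v,m)$ for some $v\in V$. Hence $v^{-1}\sigma$ lies in the finite set $B(1,m)$, which proves cocompactness. Moreover, $v$ belongs to $L_m(\sigma)$, a finite set preserved by the stabiliser of $\sigma$. Since $G$ acts freely on $V$, this stabiliser is finite. It contains the stabiliser of every interior point of $\sigma$.
\end{proof}

\subsection{Fixed-point sets}

The simplices of $\Rips{\infty}$ are all the nonempty finite subsets of $V\cup W$. Like our other complexes, it carries the weak topology. In Section~\ref{sec:retraction} we prove the following.

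\begin{theorem}\label{thm:retract}
There is $N$ such that for every $n\geq N$ there is a $G$-equivariant retraction $\Rips{\infty}\to\Rips{n}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Corollary~\ref{cor:action}, only the fixed-point sets remain to be considered. Any $H\in\mc F$ has a finite orbit in $V\cup W$, and so it fixes the barycentre of that orbit in $\Rips{\infty}$. The straight-line homotopy to this barycentre contracts $(\Rips{\infty})^H$. For $n\geq N$, the map from Theorem~\ref{thm:retract} restricts to a retraction $(\Rips{\infty})^H\to(\Rips{n})^H$. A retract of a nonempty contractible space is nonempty and contractible.
\end{proof}

\section{Retraction}\label{sec:retraction}

Fix an integer $N\geq 2$ such that $r(d)<d/4$ for all $d>N$. We show that it satisfies Theorem~\ref{thm:retract}.

\subsection{Centres}

\begin{lemma}\label{lem:centre}
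Let $a,b\in V\cup W$ with $|a,b|=d>N$. Then there is $z\in V\cup W$ such that $|z,c|<d$ for all $c\in L_d(\{a,b\})$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} \emph{Some $w\in W$ satisfies $|a,w|,|b,w|\leq d/4$.}

\smallskip

We take $z=w$. Let $c\in L_d(\{a,b\})$, where we may assume $c\neq w$. Let $v$ be the vertex preceding $w$ on a geodesic of $\hat\Gamma$ from $c$ to $w$. It is an element of the coset $w$. Since $|a,v|+|v,b|\geq d$, by symmetry we may assume $|v,a|\geq d/2$. Proposition~\ref{prop:triangle}, applied to this geodesic with $a$ as the third point, gives
\[ |w,v|+|v,a|\leq |w,a|+r(d) \quad\text{or}\quad |c,v|+|v,a|\leq |c,a|+r(d). \]
The first inequality is impossible, since its right-hand side is less than $d/2$. The second yields
\[ |w,c|\leq |v,c|\leq d+r(d)-d/2<d. \]

\smallskip

\noindent\textbf{Case 2.} \emph{There is no such $w$.}

\smallskip

Choose a geodesic of $\hat\Gamma$ from $a$ to $b$, and list its vertices from $V$ in order as $v_0,\ldots,v_m$. We have $|a,v_0|=|v_m,b|=0$, and so $|a,v_m|\geq d$. Hence there is $i<m$ with $|a,v_i|\leq d/4<|a,v_{i+1}|$. We take $z=v_{i+1}$.

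Suppose that $|z,b|\leq d/4$. Then $|v_i,z|\geq d/2>1$, so the geodesic passes from $v_i$ to $z$ through a coset $w\in W$ containing both. This $w$ is as in Case~1, a contradiction. Thus both $|a,z|$ and $|b,z|$ exceed $d/4$. For $c\in L_d(\{a,b\})$, Proposition~\ref{prop:triangle} now gives
\[ |z,c|\leq d+r(d)-d/4<d. \qedhere \]
\end{proof}

\subsection{Lowering the scale}

To obtain an equivariant map, we use all the possible centres at once.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
It suffices to construct, for each $d>N$, an equivariant retraction $\rho_d\colon\Rips{d}\to\Rips{d-1}$. Indeed, for $d>n\geq N$ the retractions $\rho_{n+1}\circ\cdots\circ\rho_d\colon\Rips{d}\to\Rips{n}$ then extend one another. Their union is defined on $\Rips{\infty}$, and it is continuous since it is continuous on each simplex.

Fix $d>N$. For a simplex $\sigma$ of diameter exactly $d$, put
\[ Z(\sigma)=L_{d-1}\big(L_d(\sigma)\big). \]
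Choose $a,b\in\sigma$ with $|a,b|=d$. As $L_d(\sigma)\subset L_d(\{a,b\})$, Lemma~\ref{lem:centre} shows that $Z(\sigma)$ is nonempty. From $\sigma\subset L_d(\sigma)$ we get $Z(\sigma)\subset L_{d-1}(\sigma)\subset L_d(\sigma)$. Hence $Z(\sigma)$ is finite by Lemma~\ref{lem:finite}, and
\begin{equation}\label{eq:Z}
|z,c|\leq d-1 \quad\text{for all } z\in Z(\sigma) \text{ and } c\in\sigma\cup Z(\sigma).
\end{equation}
In particular, $Z(\sigma)$ is a simplex of $\Rips{d-1}$. Since $L_d$ and $L_{d-1}$ both reverse inclusions, $Z$ preserves them.

Define $\rho_d$ on the barycentre of a simplex $\sigma$ of $\Rips{d}$ as follows. If $\sigma$ has diameter less than $d$, fix this barycentre. Otherwise send it to the barycentre of $Z(\sigma)$.

Consider a simplex of the barycentric subdivision, given by a chain $\sigma_0\subset\cdots\subset\sigma_k$. We claim that its vertices are sent into a single simplex of $\Rips{d-1}$. This is clear if $\sigma_k$ has diameter less than $d$. Otherwise, let $\tau$ be the largest $\sigma_i$ of diameter less than $d$, or the empty set if there is none. All the images lie in the simplex $\tau\cup Z(\sigma_k)$, which has diameter at most $d-1$ by~\eqref{eq:Z}. This proves the claim.

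Consequently, $\rho_d$ extends affinely over the barycentric subdivision to a map $\Rips{d}\to\Rips{d-1}$. It is the identity on $\Rips{d-1}$, and it is equivariant because $Z(g\sigma)=gZ(\sigma)$ for $g\in G$.
\end{proof}

\section{Proof of the triangle estimate}\label{sec:triangle}

\subsection{Preliminaries}

The next lemma holds in every hyperbolic graph. It is a variant of a well-known fact, compare \cite[Theorem 3.26]{Os06} and \cite[Proposition 1.10]{CD}, and we prove it by the usual device of cutting off the corners of a triangle. In this subsection all distances are taken in the path metric of $\hat\Gamma$.

\begin{lemma}\label{lem:circuit}
Let $\gamma$ be a side of a geodesic triangle in $\hat\Gamma$, and let $p$ be the concatenation of the other two sides. Then each vertex $v$ of $\gamma$ outside $p$ lies on a circuit of length at most $30\delta$ that contains an edge of $p$.
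\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{There is an embedded path $s$ through $v$, of length at most $6\delta$, that meets $p$ exactly in its two endpoints $x\neq y$.}

\smallskip

Walk from $v$ along $\gamma$ in one direction, stopping upon meeting $p$. If this has not happened after $2\delta$ steps, continue instead along a shortest path to $p$. This \emph{exit} has length at most $\delta$. Do the same in the other direction. The starting point of an exit is at distance at least $2\delta$ from $v$ and from the part of $\gamma$ on the other side of $v$. If there are two exits, their starting points are at distance $4\delta$. Hence the two walks meet only in $v$, and erasing the loops in each of them gives $s$.

\smallskip

\noindent\textbf{Step 2.} \emph{There is a path $q$ from $x$ to $y$, of length at most $24\delta$, each of whose edges lies in $p$ or is disjoint from $s$.}

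\smallskip

The part of $p$ from $x$ to $y$ is a concatenation $\alpha\beta$ of two possibly trivial geodesics. If $\alpha$ has length at most $8\delta$, then $\beta$ has length at most $14\delta$, and we take $q=\alpha\beta$. Otherwise, let $u$ be the vertex of $\alpha$ at distance $8\delta$ from $x$. A geodesic from $x$ to $y$ has length at most $6\delta$, so it stays at distance at least $2\delta$ from $u$. Therefore a path $t$ of length at most $\delta$ joins $u$ to a vertex $u'$ of $\beta$. The path $t$ stays at distance at least $7\delta$ from $x$, so it misses $s$. Let $q$ follow $\alpha$ up to $u$, then $t$, and then $\beta$ from $u'$. Since $u'$ is at distance at most $15\delta$ from $y$, the length of $q$ is at most $8\delta+\delta+15\delta$.

\smallskip

Finally, erase the loops in $q$. Any vertex common to $q$ and $s$ lies in $p$, and so it equals $x$ or $y$. Thus $s\cup q$ is a circuit. The edge of $q$ at $x$ meets $s$, and hence lies in $p$.
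\end{proof}

\subsection{Proof}

We combine Lemma~\ref{lem:circuit} with the standard halving argument for hyperbolic spaces \cite[Proposition III.H.1.6]{BH}. For an earlier use of logarithmic estimates in the relative setting, see for example \cite{Si}.

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
The graph $\hat\Gamma$ is fine and has finitely many orbits of edges, so it has finitely many orbits of circuits of length at most $30\delta$. Hence there is an integer $K\geq 1$ such that $|v,v'|\leq K$ whenever $v,v'\in V$ lie on a common such circuit.

\smallskip

\noindent\textbf{Claim.} \emph{Let $p$ be a path in $\hat\Gamma$ of length at most $2^k$, and let $v\in V$ lie on a geodesic of $\hat\Gamma$ with the same endpoints. Then $|v,v'|\leq Kk$ for some $v'\in V$ on $p$.}

\smallskip

If $k=0$, then $v$ is an endpoint of $p$. If $k>0$, cut $p$ into two paths of length at most $2^{k-1}$, and let $\gamma_1,\gamma_2$ be geodesics joining their respective endpoints. Every edge has an endpoint in $V$, so by Lemma~\ref{lem:circuit} there is $v''\in V$ on $\gamma_1\cup\gamma_2$ with $|v,v''|\leq K$. (If $v$ lies on $\gamma_1\cup\gamma_2$, take $v''=v$.) The claim follows by applying the inductive hypothesis to $v''$.

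\smallskip

Now put $k=\lceil\log_2(2d+4)\rceil$ and $r(d)=2Kk$, so that $r(d)/d\to 0$. Let $a,b,c,v$ be as in the proposition. For $x\in\{a,b\}$, take a shortest path in $\Gamma$ between the subsets $x$ and $c$ of $G$. Adding an edge at each end that corresponds to a vertex of $W$ turns it into a path $p_x$ in $\hat\Gamma$ from $x$ to $c$. This path has length at most $d+2$, and each $v'\in V$ on it satisfies $|x,v'|+|v',c|\leq |x,c|$.

Together, $p_a$ and $p_b$ form a path from $a$ to $b$ of length at most $2^k$. By the claim, for some $x\in\{a,b\}$ there is $v'\in V$ on $p_x$ with $|v,v'|\leq Kk$. Therefore
\[ |x,v|+|v,c|\leq |x,v'|+|v',c|+2Kk\leq |x,c|+r(d). \qedhere \]
\end{proof}

\end{document}
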